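\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Convergence rate and Borel summability in the complex absorbing potential method for many-body Stark resonances}
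\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the complex absorbing potential method for many-body Stark Hamiltonians whose interactions have local singularities and are analytic only near infinity. Atoms and molecules with fixed nuclei are included. For a general class of absorbing potentials we obtain a rate of convergence and a complete Gevrey expansion in the absorbing coefficient. For Coulomb systems with the quadratic absorbing potential, the expansion has Gevrey order $2/3$ and is Borel summable. We also show that this order cannot be lowered in general. The proof combines a complex distortion that leaves collisions undistorted with Agmon estimates.
\end{abstract}

\section{Introduction}
In this paper, we extend the complex absorbing potential method to many-body Stark Hamiltonians with singular interactions, and we describe its error to all orders. We consider
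\[
P=\sum_{j=1}^N\bigl(-\mu_j^{-1}\Delta_{x_j}+q_jx_j^1+V_j(x_j)\bigr)+\sum_{j<k}V_{jk}(x_j-x_k),
\]
where $n,N\ge1$, $\mu_j,q_j>0$ and $x_j=(x_j^1,x_j')\in\RR\times\RR^{n-1}$. We give $X=(\RR^n)^N$ the inner product $x\cdot\tilde x=\sum_j\mu_jx_j\cdot\tilde x_j$ and identify it with $\RR^d$, $d=nN$, by an orthonormal basis. Then
\[
P=-\Delta+\ell(x)+V(x),\qquad \ell(x)=\sum_jq_jx_j^1 .
\]

Let $C(K,\rho)=\{y\in\RR^n\mid |y'|\le K(y^1+\rho)\}$. Fix $K_0,\rho_0,\delta_0>0$ and $\sigma\in\{0,1\}$, and put
\begin{align*}
G_1&=\{y\in\CC^n\mid \RE y\notin C(K_0,\rho_0),\ |\IM y|<\delta_0|\RE y|^\sigma\},\\
G_2&=\{y\in\CC^n\mid |\RE y|>\rho_0,\ |\IM y|<\delta_0|\RE y|^\sigma\}.
\end{align*}
These regions are strips for $\sigma=0$ and sectors for $\sigma=1$.

\begin{asm}\label{asm-V}
Each potential $U=V_j$ or $U=V_{jk}$ is a sum $U_\reg+U_\sing$ of real measurable functions with the following properties.

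\noindent
(1). $U_\reg$ is locally bounded and $U_\reg(y)=o(|y|)$ as $|y|\to\infty$. It extends analytically from $G\cap\RR^n$ to $G$, where $G=G_1$ for $V_j$ and $G=G_2$ for $V_{jk}$. Moreover, $\partial U_\reg(y)\to0$ as $|\RE y|\to\infty$ in $G$.

\noindent
(2). $U_\sing\in L^1_{\mathrm{comp}}(\RR^n)$, and $|U_\sing|$ is $-\Delta$-form bounded with relative bound $0$.
\end{asm}

We write $V=V_\reg+V_\sing$ accordingly. Every Schr\"odinger type operator $H$ on $X$ is given the domain $\{u\in L^2\cap H^1_\loc\mid Hu\in L^2\}$. Then $P$ is self-adjoint (Lemma~\ref{lem-domain}), and we set $R_+(z)=(z-P)^{-1}$ for $\IM z>0$. With $q=\min_jq_j$, let
\[
\mathcal U=\{z\mid \IM z>-q\delta_0\}\quad\text{if }\sigma=0,\qquad \mathcal U=\CC\quad\text{if }\sigma=1 .
\]
Let $\mathcal A$ be the linear span of the Gaussians $e^{-k(x-a)\cdot(x-a)}$, $k>0$, $a\in\CC^d$. The dot product is always bilinear.

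\begin{thm}\label{thm-res}
Let Assumption~\ref{asm-V} hold.

\noindent
(1). For $f,g\in\mathcal A$, the function $\int fR_+(z)g\,dx$ continues meromorphically to $\mathcal U$. Its residue at $z$ is a bilinear form on $\mathcal A$ of finite rank $m_z$. The set of resonances $\mathrm{Res}(P)=\{z\mid m_z>0\}$ has no accumulation point in $\mathcal U$. The largest order $\nu_z$ of the pole at $z$, over all $f$ and $g$, is at most $m_z$.

\noindent
(2). For $\chi\in L^\infty_{\mathrm{comp}}(X)$, the operator $\chi R_+(z)\chi$ continues meromorphically to $\mathcal U$. Suppose that $N=1$, or that $V$ is locally bounded outside a closed null set with connected complement. If $\chi=1$ on a sufficiently large ball about the origin, then the residue of $\chi R_+\chi$ at $z$ has rank $m_z$.
\end{thm}

Part (2) shows that our resonances and multiplicities agree with those of \cite{K2}, \cite{K3} in the settings of those papers. We now introduce the absorbing potentials.

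\begin{asm}\label{asm-W}
$W(x)=\sum_jW_j(x_j)$, where the $W_j$ are measurable, $0\le W_j(y)\le C\langle y\rangle^p$ for some $p>0$, and $W_j(y)\to\infty$ as $|y|\to\infty$. Each $W_j$ extends analytically from $G_1\cap\RR^n$ to $G_1$, and $|\partial W_j(y)|\le CW_j(\RE y)/|\RE y|$ there.
\end{asm}

For instance, $W_j(y)=\max(|y|-R,0)^p$ is admissible for any $R\ge0$ and $p>0$, provided $\rho_0$ is large (and $\delta_0<1$ when $\sigma=1$). For $0<\alpha<\pi/2$ we define
\[
P_\ve=P-i\ve W,\qquad \ve\in\Sigma_\alpha=\{\ve\in\CC\mid|\arg\ve|\le\alpha\}\cup\{0\}.
\]
This operator has compact resolvent for $\ve\ne0$. Eigenvalues are counted with algebraic multiplicity. The next two theorems are the main results.

\begin{thm}\label{thm-conv}
Let Assumptions~\ref{asm-V} and~\ref{asm-W} hold, and let $0<\alpha<\pi/2$. Let $B\subset\mathcal U$ be a closed disc with center $z_0$ such that $B\setminus\{z_0\}$ contains no resonance, and set $m=m_{z_0}\ge0$. There exist $\ve_0,C>0$ such that, for $\ve\in\Sigma_\alpha$ with $0<|\ve|\le\ve_0$, the operator $P_\ve$ has exactly $m$ eigenvalues $z_1(\ve),\dots,z_m(\ve)$ in $B$, and
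\[
|z_j(\ve)-z_0|\le C|\ve|^{1/\nu_{z_0}},\qquad 1\le j\le m .
\]
\end{thm}

For $m\ge1$ we set
\[
Z_l(\ve)=\frac1m\sum_{j=1}^mz_j(\ve)^l\quad(1\le l\le m),\qquad s=\frac{\max(p-\sigma,0)}{\sigma+1/2}.
\]
The $Z_l$ determine the $m$ eigenvalues by Newton's identities. For a simple resonance, $Z_1$ is the eigenvalue itself.

\begin{thm}\label{thm-exp}
In the setting of Theorem~\ref{thm-conv}, $Z_l$ is holomorphic in $\ve$. There are numbers $a_{l,k}$, with $a_{l,0}=z_0^l$, and $\ve_0,C>0$ such that
\[
\Bigl|Z_l(\ve)-\sum_{k=0}^{M-1}a_{l,k}\ve^k\Bigr|\le C^{M+1}(M!)^s|\ve|^M
\]
for all $M\ge1$ and all $\ve\in\Sigma_\alpha$ with $0<|\ve|\le\ve_0$.

If $s=0$, the series converges to $Z_l(\ve)$ for small $|\ve|$. If $0<s<1$, it is Borel--Leroy summable to $Z_l$. That is, $\mathcal B_l(t)=\sum_ka_{l,k}t^k/\Gamma(1+sk)$ converges near $0$, continues analytically along $[0,\infty)$, and
\[
Z_l(\ve)=\int_0^\infty e^{-t}\mathcal B_l(\ve t^s)\,dt\qquad\text{for small }\ve>0 .
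\]
\end{thm}

For $\sigma=1$ and $p=2$ we have $s=2/3$. This value is optimal.

\begin{thm}\label{thm-sharp}
Let $P_\ve=-\frac{d^2}{dx^2}+x+V(x)-i\ve x^2$ on $\RR$, where $V\in L^1_{\mathrm{comp}}(\RR;\RR)$. Then, for every resonance,
\[
\max_{1\le l\le m}\ \limsup_{k\to\infty}\frac{\log|a_{l,k}|}{k\log k}=\frac23 .
\]
In particular, the expansion of the eigenvalue near a simple resonance always diverges.
\end{thm}

For the existence of resonances in this model, see \cite{Ko}. We make no claim of optimality for other values of $(\sigma,p)$.

\begin{example}
A molecule with $N$ electrons and fixed nuclei in a field of strength $F>0$ has the Hamiltonian
\[
P=\sum_{j=1}^N\Bigl(-\frac12\Delta_{x_j}+Fx_j^1-\sum_a\frac{e_a}{|x_j-R_a|}\Bigr)+\sum_{j<k}\frac1{|x_j-x_k|}
\]
on $L^2(\RR^{3N})$. Assumption~\ref{asm-V} holds with $\sigma=1$, $\delta_0=1/2$ and large $\rho_0$. Hence the eigenvalues of $P-i\ve\sum_j|x_j|^2$ converge to the resonances, locally in the whole complex plane. Near a simple resonance the error is $\mathcal O(\ve)$, and the eigenvalue is the Borel--Leroy sum of a series of Gevrey order $2/3$.
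\end{example}

The complex absorbing potential method comes from physical chemistry (\cite{RM}, \cite{SeMi}), where a formal expansion in $\ve$ is used to correct computed eigenvalues (\cite{RM}). Zworski~\cite{Z} proved convergence for compactly supported potentials without a field; see \cite{KN}, \cite{X1}, \cite{X2} for extensions. Many-body Stark resonances are treated in \cite{HeSi}, \cite{Si}, \cite{W}.

The results closest to ours are two theorems of Kameoka, both based on the distortion outside a cone from \cite{K1}. The paper \cite{K2} treats $N=1$ with a decaying smooth part and a $-\Delta$-compact singular part. The paper \cite{K3} notes that this decay can be dropped, and it treats general $N$. There all potentials are smooth, and the pair potentials are bounded and analytic away from the origin, so Coulomb systems are excluded. Both theorems concern the quadratic absorbing potential and give convergence without a rate. Both are contained in the case $\sigma=0$ of Theorem~\ref{thm-conv}. Error bounds for a fixed absorbing potential in the semiclassical limit are in \cite{St}, and smooth dependence on the viscosity for simple Pollicott--Ruelle resonances is in \cite{DZ}. We know of no earlier version of Theorems~\ref{thm-exp} and~\ref{thm-sharp}, even for $N=1$.

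From \cite{K1}, \cite{K2}, \cite{K3} we take two ideas: distorting along the gradient of a convex function, and using the imaginary part of the operator in one region and its real part in another. Vector fields adapted to collisions go back to Graf~\cite{Gr} and Yafaev~\cite{Y}, and G\'erard~\cite{Ge} used such a field for complex distortion. We construct ours from the sum-of-norms functional known in convex clustering (\cite{HJBV}). The weighted estimates follow the method of Agmon~\cite{A}. The perturbation argument is modeled on \cite{GGS}, \cite{HeSi}, \cite{HP}, \cite{VH}.

Section~2 constructs the distortion. Section~3 proves Theorem~\ref{thm-res}.(1) and Theorems~\ref{thm-conv}--\ref{thm-sharp}. The technical lemmas stated in these two sections are proved in Section~4. The appendix contains the proof of Theorem~\ref{thm-res}.(2).

\section{Many-body distorted operator with complex absorbing potential}
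We need a vector field which points against the electric field and moves nearby particles by the same amount. Put
\[
C_K=C(K,0),\quad \kappa=(1+K^{-2})^{-1/2},\quad \hat\mu_j=\mu_j\Big/\sum_k\mu_k,\quad \hat\mu=\min_j\hat\mu_j .
\]
Let $t_+=\max(t,0)$. Set $\tau(t)=\min(t_+,1)$ if $\sigma=0$ and $\tau(t)=t_+$ if $\sigma=1$.

\begin{lemma}\label{lem-field}
For $K\ge2$ and $L\ge1$ there exists $v=(v_1,\dots,v_N)\in C^\infty(X;X)$ with the following properties.

\noindent
(1). The Jacobi matrix $v'$ is symmetric and $0\le v'\le L^{\sigma-1}$. The derivatives of $v$ of order $k\ge1$ are $\mathcal O(L^{\sigma-k})$.

\noindent
(2). $v_j(x)=0$ if $x_j\in C(K,L)$, and $v_j(x)=v_k(x)$ if $|x_j-x_k|\le\hat\mu L$.

\noindent
(3). $|v_j|\le L^\sigma\tau(|x_j|/L)$ and $|v_j-v_k|\le L^\sigma\tau(|x_j-x_k|/L)$.

\noindent
(4). $-v_j^1\ge\kappa|v_j|$ and $-v_j^1\ge\kappa L^\sigma\tau\bigl(\dist(x_j,C_K)/L-6\bigr)$.
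\end{lemma}

\begin{proof}
The polar cone of $C_K$ is $C_K^\circ=\{y\mid K|y'|\le-y^1\}$. Let $\mathcal K=C_K^\circ$ if $\sigma=1$, and $\mathcal K=C_K^\circ\cap\{|y|\le1\}$ if $\sigma=0$. On $\mathcal K$ we have $-y^1\ge\kappa|y|$. Since $K\ge2$, two vectors of $\mathcal K$ make an angle less than $\pi/3$. Thus $\mathcal K$ has diameter $1$ when $\sigma=0$.

Let $\pi_{\mathcal K}$ be the nearest point projection onto $\mathcal K$. Each $y$ is the orthogonal sum of its projections onto $C_K$ and $C_K^\circ$. The vector $\pi_{\mathcal K}y$ is the second of these, shortened to length at most $1$ if $\sigma=0$. Hence
\begin{equation}\label{eq-proj}
|\pi_{\mathcal K}y|=\tau(\dist(y,C_K)).
\end{equation}

For $x\in X$, let $\xi(x)$ be the unique minimizer over $\mathcal K^N$ of
\[
\frac12\sum_j\mu_j|\xi_j-x_j|^2+\sum_{j<k}\mu_j\hat\mu_k|\xi_j-\xi_k| .
\]
This is the proximal map of a proper closed convex function on $X$. By Moreau's theorem~\cite{M}, such a map is $1$-Lipschitz and is the gradient of a convex function. Note that $\mu_j\hat\mu_k=\mu_k\hat\mu_j$. The optimality condition gives subgradients $s_{jk}=-s_{kj}$ of $|\cdot|$ at $\xi_j-\xi_k$ such that
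\begin{equation}\label{eq-opt}
\xi_j=\pi_{\mathcal K}y_j,\qquad y_j=x_j-\sum_{k\ne j}\hat\mu_ks_{jk},\qquad |y_j-x_j|\le1 .
\end{equation}
Suppose that $e=\xi_j-\xi_k\ne0$. Then $e\cdot s_{jk}=|e|$. Since subgradients are monotone, $e\cdot(s_{jl}-s_{kl})\ge0$ for $l\ne j,k$. The projection onto a convex set satisfies $|e|^2\le e\cdot(y_j-y_k)$. Therefore $|e|^2\le e\cdot(x_j-x_k)-(\hat\mu_j+\hat\mu_k)|e|$, and so for all $x$
\begin{equation}\label{eq-fuse}
|\xi_j(x)-\xi_k(x)|\le(|x_j-x_k|-2\hat\mu)_+ .
\end{equation}

Take $0\le\phi\in C_c^\infty(X)$ with integral $1$, supported in $\{\max_j|x_j|\le\hat\mu/2\}$. With $e_1=(1,0,\dots,0)\in\RR^n$, define
\[
v(x)=L^\sigma(\xi*\phi)\bigl(x/L+4(e_1,\dots,e_1)\bigr).
\]
Then (1) holds. The claims on $v_j-v_k$ follow from \eqref{eq-fuse} and the diameter of $\mathcal K$.

By \eqref{eq-opt}, $L^{-\sigma}v_j(x)$ is an average of vectors $\pi_{\mathcal K}y$ with $y=x_j/L+4e_1+b$, $|b|\le2$. Since $3\kappa>2$, we have $3e_1+b\in C_K$. Thus $y\in C_K$ if $x_j\in C(K,L)$, and in general
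\[
\dist(x_j,C_K)/L-6\le\dist(y,C_K)\le|x_j|/L .
\]
The claims on $v_j$ now follow from \eqref{eq-proj} and the inequality $-y^1\ge\kappa|y|$ on $\mathcal K$.
\end{proof}

Fix $0<\alpha<\pi/2$ and $\gamma>0$, with $\gamma<q\delta_0$ if $\sigma=0$. For $\sigma=0$ we choose $K>\max(K_0,2)$ and $0<\delta<\delta_0$ such that $\kappa^2q\delta>\gamma$. For $\sigma=1$ we choose any $K>\max(K_0,2)$ and a small $\delta>0$. In both cases $L$ is then taken large. Thus
\[
h=\delta L^{\sigma-1}
\]
is as small as we wish. For $\theta\in\Theta=\{|\RE\theta|\le\delta,\ 0\le\IM\theta\le\delta\}$ we set $\Phi_\theta(x)=x+\theta v(x)$, $J_\theta=\det\Phi_\theta'$ and
\[
P_{\ve,\theta}=-\nabla\cdot A_\theta\nabla+b_\theta+V_\sing-i\ve W_\theta .
\]
Here $A_\theta=(\Phi_\theta')^{-2}$, $W_\theta=W\circ\Phi_\theta$ and
\[
b_\theta=(\ell+V_\reg)\circ\Phi_\theta+r_\theta,\qquad r_\theta=J_\theta^{-1/2}\,\nabla\cdot\bigl(A_\theta\nabla J_\theta^{1/2}\bigr).
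\]

\begin{lemma}\label{lem-coef}
For small $h$ and large $L$, the following hold.

\noindent
(1). For each $x$, the coefficients are holomorphic in $\theta$ near $\Theta$. For real $\theta\in\Theta$ we have $V_\sing\circ\Phi_\theta=V_\sing$.

\noindent
(2). There are $C,\Lambda>0$ such that, for $\theta\in\Theta$ and $\ve\in\Sigma_\alpha$,
\begin{gather*}
\RE A_\theta\ge\tfrac12,\quad \IM A_\theta\le0,\quad \|A_\theta\|\le2,\quad |\partial A_\theta|\le C,\\
|b_\theta|\le C\jx,\quad \IM b_\theta\le1,\quad |W_\theta|\le C\jx^p,\quad |\ve W_\theta|\le\Lambda\RE(\ve W_\theta).
\end{gather*}

\noindent
(3). There are $c_0,c>0$ such that, for large $|x|$,
\begin{align*}
-\IM b_{i\delta}(x)-\gamma&\ge c\jx^\sigma&&\text{if }\ell(x)\le2c_0|x|,\\
\RE b_{i\delta}(x)&\ge c\jx&&\text{if }\ell(x)\ge c_0|x| .
\end{align*}
\end{lemma}

The proof is in subsection~\ref{pf-coef}. We write $f_\theta=J_\theta^{1/2}f\circ\Phi_\theta$. For real $\theta$, the map $f\mapsto f_\theta$ is unitary and preserves $H^1_\loc$. By (1), it transforms $P_\ve=P_{\ve,0}$ into $P_{\ve,\theta}$. The next two lemmas are proved in subsections~\ref{pf-domain} and~\ref{pf-vectors}.

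\begin{lemma}\label{lem-domain}
Let $\theta\in\Theta$ and $\ve\in\Sigma_\alpha$. Then $P_{\ve,\theta}$ is closed, the compactly supported elements of its domain form a core, and
\begin{equation}\label{eq-H1}
\|\jx^{-1/2}\nabla u\|\le C(\|P_{\ve,\theta}u\|+\|u\|)
\end{equation}
with $C$ independent of $\ve$ and $\theta$. For $\IM z>1$, the resolvent $(P_{\ve,\theta}-z)^{-1}$ exists and has norm at most $(\IM z-1)^{-1}$. It is weakly continuous in $\theta\in\Theta$. It is holomorphic in $\theta$ in the interior of $\Theta$, and in $\ve$ in the interior of $\Sigma_\alpha$. Finally, $P$ is self-adjoint, and $P_\ve$ has compact resolvent for $\ve\ne0$.
\end{lemma}

\begin{lemma}\label{lem-vectors}
For $\theta\in\Theta$, the set $\{f_\theta\mid f\in\mathcal A\}$ is dense in $L^2$. For $f,g\in\mathcal A$, $\ve\in\Sigma_\alpha$ and $\IM z>1$,
\begin{equation}\label{eq-matrix}
\int f\,(P_\ve-z)^{-1}g\,dx=\int f_\theta\,(P_{\ve,\theta}-z)^{-1}g_\theta\,dx .
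\end{equation}
\end{lemma}

\section{Convergence and asymptotic expansion of the eigenvalues}

\subsection{Weighted resolvent estimate for the distorted operator}
We abbreviate $H_\ve=P_{\ve,i\delta}$, $\widetilde W=W_{i\delta}$ and $R_\ve(z)=(H_\ve-z)^{-1}$, and we put
\[
\|u\|_t=\bigl\|\exp\bigl(t\jx^{\sigma+1/2}\bigr)u\bigr\|_{L^2}.
\]

\begin{lemma}\label{lem-agmon}
Let $\Omega\subset\{\IM z>-\gamma\}$ be compact. There exist $t_0,R,C>0$ such that
\[
\|\jx^\sigma u\|_t\le C\|(H_\ve-z)u\|_t+C\|u\|_{L^2(|x|<R)}
\]
for all $z\in\Omega$, $0\le t\le t_0$, $\ve\in\Sigma_\alpha$ and $u\in D(H_\ve)$. In particular, the left side is finite whenever the right side is.
\end{lemma}

We prove this lemma in subsection~\ref{pf-agmon}.

\begin{proof}[Proof of Theorem~\ref{thm-res}.(1)]
By \eqref{eq-H1}, restriction from $D(H_\ve)$ to $L^2(|x|<R)$ is compact. Lemma~\ref{lem-agmon} with $t=0$ then shows that $H_\ve-z$ has finite dimensional kernel and closed range for $\IM z>-\gamma$. Its index is constant in this half plane, and it is invertible for $\IM z>1$. By the analytic Fredholm theorem, $R_\ve(z)$ is meromorphic in $\{\IM z>-\gamma\}$ with poles of finite rank.

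For $\ve=0$, the identity \eqref{eq-matrix} gives the continuation. By the density in Lemma~\ref{lem-vectors}, $m_z$ is the rank of the Riesz projection of $H_0$ at $z$, and $\nu_z$ is the order of the pole of $R_0$ at $z$. The half planes $\{\IM z>-\gamma\}$ exhaust $\mathcal U$, so the claims follow.
\end{proof}

The same argument applies for $\ve\ne0$. It shows that $P_\ve$ and $H_\ve$ have the same eigenvalues in $\{\IM z>-\gamma\}$, with the same multiplicities.

Let $B$ be as in Theorem~\ref{thm-conv}. Choose $\gamma$ such that $B\subset\{\IM z>-\gamma\}$, and take $t_0$ from Lemma~\ref{lem-agmon} with $\Omega=B$.

\begin{prop}\label{prop-main}
There exist $\ve_0,C>0$ such that $\|R_\ve(z)\|\le C$ for $z\in\partial B$ and $\ve\in\Sigma_\alpha$ with $|\ve|\le\ve_0$. This resolvent is holomorphic in $\ve$ in the interior of the sector, and for all $M\ge0$
\begin{equation}\label{eq-main}
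\Bigl\|R_\ve f-\sum_{k=0}^{M-1}(i\ve)^kR_0(\widetilde WR_0)^kf\Bigr\|\le C^{M+1}(M!)^s|\ve|^M\|f\|_{t_0}.
\end{equation}
\end{prop}

\begin{proof}
Since $H_\ve-z$ has index zero, the first claim follows once we show $\|u\|\le C\|(H_\ve-z)u\|$. If this fails, there are $\ve_k\to0$, $\zeta_k\to\zeta\in\partial B$ and $u_k$ such that $\|u_k\|=1$ and $(H_{\ve_k}-\zeta_k)u_k\to0$. By \eqref{eq-H1}, a subsequence converges to some $u\in L^2\cap H^1_\loc$, weakly in $H^1_\loc$ and strongly in $L^2_\loc$. Then $(H_0-\zeta)u=0$, and $u\ne0$ by Lemma~\ref{lem-agmon}. This is impossible, because $\partial B$ contains no resonance. Holomorphy follows from Lemma~\ref{lem-domain} and
\[
R_\ve(z)=R_\ve(2i)\bigl(1-(z-2i)R_\ve(2i)\bigr)^{-1}.
\]

Lemma~\ref{lem-agmon} now gives $\|\jx^\sigma R_0f\|_t\le C\|f\|_t$ for $0\le t\le t_0$. We also have $\jx^{p-\sigma}\exp(-a\jx^{\sigma+1/2})\le Ca^{-s}$ for $a>0$. Hence
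\[
\|\widetilde WR_0f\|_{t-a}\le Ca^{-s}\|f\|_t,\qquad 0<a\le t\le t_0 .
\]
Applying this $M$ times with $a=t_0/M$, we obtain
\begin{equation}\label{eq-iterate}
\|(\widetilde WR_0)^Mf\|\le C^M(M/t_0)^{sM}\|f\|_{t_0}\le C_1^M(M!)^s\|f\|_{t_0}.
\end{equation}
If $\|f\|_t<\infty$ for some $t>0$, then $\widetilde WR_0f\in L^2$. Thus $R_0f\in D(H_\ve)$ and $R_\ve f=R_0f+i\ve R_\ve\widetilde WR_0f$. By iteration, the difference in \eqref{eq-main} equals $(i\ve)^MR_\ve(\widetilde WR_0)^Mf$, and \eqref{eq-iterate} bounds it.
\end{proof}

\subsection{Proof of the convergence with a rate}
\begin{proof}[Proof of Theorem~\ref{thm-conv}]
Let $\Pi_\ve$ be the Riesz projection of $H_\ve$ for $B$, so that
\begin{equation}\label{eq-riesz}
\Pi_\ve=-\frac1{2\pi i}\oint_{\partial B}R_\ve(z)\,dz,\qquad H_\ve\Pi_\ve=-\frac1{2\pi i}\oint_{\partial B}zR_\ve(z)\,dz .
\end{equation}
By Proposition~\ref{prop-main}, both operators are uniformly bounded, and
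\begin{equation}\label{eq-diff}
\|(\Pi_\ve-\Pi_0)f\|\le C|\ve|\,\|f\|_{t_0}.
\end{equation}

Take an orthonormal basis $u_1,u_2,\dots$ of $\Ran\Pi_\ve$ in which $H_\ve$ is triangular. Then $(H_\ve-\zeta_l)u_l=\sum_{k<l}c_{kl}u_k$ with $\zeta_l\in B$ and $|c_{kl}|\le C$. Lemma~\ref{lem-agmon} and induction on $l$ give
\[
\|u_l\|_{t_0}\le C\qquad\text{for }l\le\min(m+1,\operatorname{rank}\Pi_\ve),
\]
uniformly in $\ve$. By \eqref{eq-diff}, $\|u_l-\Pi_0u_l\|\le C|\ve|$ for these $l$. Hence the vectors $\Pi_0u_l$ are linearly independent for small $\ve$. Since $\operatorname{rank}\Pi_0=m$, this forces $\operatorname{rank}\Pi_\ve\le m$. In particular, the case $m=0$ is settled.

The same bound for $\ve=0$ shows that $\|\cdot\|_{t_0}$ is finite on $\mathcal E=\Ran\Pi_0$. On this $m$-dimensional space we define
\[
S_0(\ve)=\Pi_0\Pi_\ve|_{\mathcal E},\qquad S_1(\ve)=\Pi_0H_\ve\Pi_\ve|_{\mathcal E}.
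\]
By \eqref{eq-diff}, $S_0(\ve)=1+\mathcal O(|\ve|)$. Thus $\Pi_\ve:\mathcal E\to\Ran\Pi_\ve$ is injective, and therefore bijective. This proves that $\operatorname{rank}\Pi_\ve=m$.

Define $E(\ve):\mathcal E\to\mathcal E$ by $H_\ve\Pi_\ve=\Pi_\ve E(\ve)$ on $\mathcal E$. Its eigenvalues are $z_1(\ve),\dots,z_m(\ve)$. Applying $\Pi_0$ gives
\begin{equation}\label{eq-E}
E(\ve)=S_0(\ve)^{-1}S_1(\ve).
\end{equation}
By \eqref{eq-main} with $M=1$, we have $E(\ve)=H_0|_{\mathcal E}+\mathcal O(|\ve|)$. With $\nu=\nu_{z_0}$, we have $(H_0-z_0)^\nu=0$ on $\mathcal E$. Hence
\[
|z_j(\ve)-z_0|^\nu\le\|(E(\ve)-z_0)^\nu\|\le C|\ve| .\qedhere
\]
\end{proof}

\subsection{Proof of the Gevrey expansion and Borel summability}
Let $F$ be a holomorphic function with values in a Banach space, defined on a sector of finite radius with vertex $0$. We say that $F$ is of class $\mathcal G^s$ if there are coefficients $F_k$ and $C>0$ such that
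\[
\Bigl\|F(\ve)-\sum_{k<M}F_k\ve^k\Bigr\|\le C^{M+1}(M!)^s|\ve|^M\qquad\text{for all }M\ge0 .
\]
This implies $\|F_k\|\le C^{k+1}(k!)^s$. For $s=0$ it means that the series converges to $F$ near $0$. We use three classical facts (see \cite[Chapters~4--6]{B}). In the last two, $0<s<1$.

\medskip\noindent
(G1). After a slight shrinking of the sector, $\mathcal G^s$ is preserved by sums, by products in a Banach algebra, and by inversion if $F_0$ is invertible.

\smallskip\noindent
(G2). (Watson.) A function of class $\mathcal G^s$ on a sector of opening larger than $s\pi$ is determined by its series. If the positive axis bisects the sector, the function is the Borel--Leroy sum of its series in the sense of Theorem~\ref{thm-exp}.

\smallskip\noindent
(G3). (Ramis.) Suppose that, for all but finitely many directions modulo $2\pi$, the series $\sum F_k\ve^k$ is the series of a $\mathcal G^s$ function on a sector of opening larger than $s\pi$ bisected by that direction. If $\|F_k\|\le C^{k+1}(k!)^{s'}$ for some $s'<s$, then the series converges.

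\begin{proof}[Proof of Theorem~\ref{thm-exp}]
We carry out the preceding construction with a slightly larger $\alpha$. By \eqref{eq-main} and \eqref{eq-riesz}, the matrices $S_0$ and $S_1$ are of class $\mathcal G^s$. By \eqref{eq-E} and (G1), so are $E$ and $Z_l=m^{-1}\operatorname{tr}E^l$. The constant term is $m^{-1}\operatorname{tr}(H_0|_{\mathcal E})^l=z_0^l$. The coefficients are determined by the eigenvalues for $\ve>0$, so they depend neither on $\alpha$ nor on the distortion. If $0<s<1$, we choose $s\pi/2<\alpha<\pi/2$ and apply (G2).
\end{proof}

\begin{remark}
For $s>0$, Theorem~\ref{thm-exp} yields an exponentially accurate extrapolation. Let $\ve>0$. Interpolate $Z_1$ at the points $(1+k/M)\ve$, $0\le k<M$, by a polynomial of degree less than $M$, and evaluate it at $0$. The absolute values of the Lagrange weights sum to at most $(4M)^{M-1}/(M-1)!\le(4e)^M$. The result therefore differs from $z_0$ by at most $C(8eC\ve)^M(M!)^s$. For $M=\lfloor c\ve^{-1/s}\rfloor$ with small $c>0$, this is $\mathcal O(\exp(-c\ve^{-1/s}))$. For molecules with the quadratic absorbing potential, the error is $\mathcal O(\exp(-c\ve^{-3/2}))$.
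\end{remark}

\subsection{Optimality of the Gevrey order}
For $\eta$ on the Riemann surface of the logarithm, consider
\begin{equation}\label{eq-weber}
u''=(x+\eta x^2-z)u,\qquad x\in\CC .
\end{equation}
In the variable $\sqrt2\,\eta^{1/4}(x+1/(2\eta))$ this is Weber's equation. We recall two of its properties (see \cite[\S12.2, \S12.9]{O}). First, up to a factor there is exactly one solution $u(x;z,\eta)$ which is recessive in
\[
\mathcal S(\eta)=\{x\mid |\arg x+\tfrac14\arg\eta|<\pi/4\}.
\]
It has Gaussian decay along each ray of this sector, while all independent solutions grow there. Second, the recessive solutions of two adjacent sectors are linearly independent.

Fix a closed disc $B'$ centered at $0$ whose interior contains $B$. Take $x_0>0$ so large that $\Ai(x_0-z)\ne0$ for $z\in B'$.

\begin{lemma}\label{lem-weber}
Let $\varphi_0<4\pi/3$. For $|\arg\eta|\le\varphi_0$, small $|\eta|$ and $z\in B'$, the recessive solution can be normalized by $u(x_0;z,\eta)=1$. Its Cauchy data at any fixed point are then holomorphic in $(z,\eta)$ and of class $\mathcal G^{2/3}$ in $\eta$, uniformly in $z$. Their leading term is given by $\Ai(x-z)/\Ai(x_0-z)$.
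\end{lemma}

This lemma is proved in subsection~\ref{pf-weber}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Our assumptions hold with $V=V_\sing$, $\sigma=1$ and $p=2$. Theorem~\ref{thm-exp} therefore gives the upper bound $2/3$.

Let $\omega=e^{2\pi i/3}$. For small complex $\ve\ne0$, choose determinations $\eta_+$ of $-i\ve$ and $\eta_-$ of $-i\omega^{-1}\ve$ with $|\arg\eta_\pm|<4\pi/3$. The functions
\[
u_+(x)=u(x;z,\eta_+),\qquad u_-(x)=u(\omega x;\omega z,\eta_-)
\]
both solve \eqref{eq-weber} with $\eta=-i\ve$. Let $\psi_\pm$ be the solution of the differential equation $(P_\ve-z)\psi=0$ which equals $u_\pm$ for $\pm x\gg1$. Let $D(z,\ve)$ be the Wronskian of $\psi_+$ and $\psi_-$. Transfer matrices over bounded intervals are entire in $(z,\ve)$. By Lemma~\ref{lem-weber}, each branch of $D$ is therefore of class $\mathcal G^{2/3}$, and all branches have the same series.

Up to a nonvanishing factor, $D(z,0)$ is the entire function obtained in the same way from $\Ai(x-z)$ and $\Ai(\omega(x-z))$. For $\IM z>0$, these two functions are square integrable near $+\infty$ and $-\infty$, respectively. Since $P$ is self-adjoint, $D(\cdot,0)\not\equiv0$. We shrink $B$ so that $D(\cdot,0)$ has no zero on $\partial B$.

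For $\ve>0$, take $\arg\eta_+=-\pi/2$ and $\arg\eta_-=5\pi/6$. Then $\mathcal S(\eta_+)$ contains the positive axis, and $\mathcal S(\eta_-)$ contains the ray $\{\omega x\mid x<0\}$. Hence $\psi_\pm$ decays at $\pm\infty$. By the usual Wronskian characterization, the zeros of $D(\cdot,\ve)$ are the eigenvalues of $P_\ve$, and their orders are the algebraic multiplicities. By Theorem~\ref{thm-conv} and Rouch\'e's theorem, every branch of $D$ thus has exactly $m$ zeros in $B$ for small $|\ve|$. Moreover, every branch of
\begin{equation}\label{eq-power}
\frac1{2\pi im}\oint_{\partial B}z^l\,\frac{\partial_zD(z,\ve)}{D(z,\ve)}\,dz
\end{equation}
is of class $\mathcal G^{2/3}$ and has the series $\sum_ka_{l,k}\ve^k$.

Consider a direction of $\ve$ other than $-\pi/2$ and $\pi/6$ modulo $2\pi$. On it we can choose $|\arg\eta_\pm|<\pi$. The corresponding branch is defined on a sector of opening larger than $2\pi/3$ bisected by this direction. So the first hypothesis of (G3) holds with $s=2/3$.

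Suppose now that the maximum in Theorem~\ref{thm-sharp} is less than $2/3$. By (G3), all $m$ series converge. By (G2), the branches of \eqref{eq-power} just described equal the sums of these series. Take two directions close to $-\pi/2$, one on each side. Both sectors contain the ray $\arg\ve=-\pi/2$. On this ray both branches have $\arg\eta_-=\pi/3$, while $\arg\eta_+=-\pi$ for one and $\arg\eta_+=\pi$ for the other.

The zeros in $B$ of these two Wronskians have the same first $m$ power sums, so they coincide. At a common zero, both versions of $\psi_+$ are multiples of the same function $\psi_-$. Then a nonzero solution of \eqref{eq-weber} is recessive in both of the adjacent sectors $\{0<\pm\arg x<\pi/2\}$. This is a contradiction.
\end{proof}

\section{Proofs of the technical lemmas}

\subsection{Proof of Lemma~\ref{lem-coef}}\label{pf-coef}
Let $y$ denote one of the arguments $x_j$ or $x_j-x_k$, and let $y_\theta$ be the same argument formed from $\Phi_\theta(x)$. By Lemma~\ref{lem-field}, $|y_\theta-y|\le2h|y|$. If $\sigma=0$, we also have $|\IM y_\theta|\le\delta<\delta_0$.

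If $y_\theta$ depends on $\theta$, then $x_j\notin C(K,L)$ or $|x_j-x_k|>\hat\mu L$, respectively. Since $K>K_0$, for large $L$ we have $\dist(y,C(K_0,\rho_0))\ge c|y|$ outside $C(K,L)$. Hence every argument that moves satisfies $|\RE y_\theta|\ge cL$, and the segment from $\RE y_\theta$ to $y_\theta$ lies in $G_1$ or $G_2$, respectively. For large $L$, such an argument stays away from the supports of the singular parts. This proves (1).

In a real orthonormal basis, $A_\theta(x)$ is diagonal with entries $(1+\theta t)^{-2}$, where $0\le t\le L^{\sigma-1}$. Together with Lemma~\ref{lem-field}.(1), this gives the bounds on $A_\theta$ and $r_\theta=\mathcal O(L^{-2})$.

Integrating $\partial W_j$ along the segment above, we find
\[
|W_\theta-W(\RE\Phi_\theta)|\le Ch\,W(\RE\Phi_\theta).
\]
Thus $|W_\theta|\le C\jx^p$. For small $h$, the values of $\ve W_\theta$ lie in a fixed sector $\Sigma_{\alpha'}$ with $\alpha'<\pi/2$, which gives $\Lambda$.

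Put $Q=-\sum_jq_jv_j^1$, so that $Q\ge\kappa q\sum_j|v_j|$ and $\IM\ell(\Phi_\theta)=-Q\IM\theta$. The derivatives of the regular parts tend to zero on the segments above as $L\to\infty$. Hence $|\IM V_\reg(\Phi_\theta)|\le(1-\kappa)Q\IM\theta$ for large $L$, and
\begin{equation}\label{eq-imb}
\IM b_\theta\le-\kappa Q\IM\theta+CL^{-2}.
\end{equation}
By Assumption~\ref{asm-V}.(1), each $U_\reg(y_\theta)$ is bounded for bounded $y$ and is $o(|y|)$ as $|y|\to\infty$. Thus $V_\reg(\Phi_\theta(x))$ is locally bounded and $o(|x|)$. This completes (2). It also gives $\RE b_{i\delta}=\ell(x)+o(|x|)$, and hence the second inequality in (3) for any $c_0>0$.

For every $y\in\RR^n$ we have $y^1\ge(1+K^2)^{-1/2}|y|-2\dist(y,C_K)$. Since all $q_j$ are positive, there is $c_0>0$ such that
\[
\ell(x)\ge3c_0|x|-C\max_j\dist(x_j,C_K).
\]
If $\ell(x)\le2c_0|x|$, then $\dist(x_j,C_K)\ge c|x|$ for some $j$. For large $|x|$, Lemma~\ref{lem-field}.(4) then gives $Q\ge\kappa q$ if $\sigma=0$, and $Q\ge c'|x|$ if $\sigma=1$. Recall that $\kappa^2q\delta>\gamma$ when $\sigma=0$. For large $L$, the first inequality in (3) now follows from \eqref{eq-imb}. \qed

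\subsection{Proof of Lemma~\ref{lem-domain}}\label{pf-domain}
We begin with three inequalities. Their constants are uniform for $\theta\in\Theta$, $\ve\in\Sigma_\alpha$ and bounded $z$. By Fubini's theorem, $|V_\sing|$ is $-\Delta$-form bounded on $X$ with relative bound $0$.

Let $u\in H^1_\loc$ and $f=(P_{\ve,\theta}-z)u\in L^2_\loc$. Let $\psi$ be real and locally Lipschitz, and suppose that $\psi$ or $u$ has compact support. We test the equation with $\psi^2\bar u$. Since $\IM A_\theta\le0$ and $V_\sing$ is real, the imaginary part gives
\begin{multline}\label{eq-im}
\int\bigl(\IM z-\IM b_\theta+\RE(\ve W_\theta)\bigr)\psi^2|u|^2\\
\le\int\psi^2|fu|+4\int|\psi\nabla\psi|\,|u|\,|\nabla u| .
\end{multline}
Next we multiply the tested equation by $1+i\Lambda$ and take the real part. The contribution of $-i\ve W_\theta$ is nonnegative by Lemma~\ref{lem-coef}.(2). We use the identity
\[
A_\theta\nabla u\cdot\nabla(\psi^2\bar u)=A_\theta\bigl(\nabla(\psi u)-u\nabla\psi\bigr)\cdot\bigl(\nabla(\psi\bar u)+\bar u\nabla\psi\bigr),
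\]
and we absorb the cross terms and $V_\sing$ into $\|\nabla(\psi u)\|^2$. The result is
\begin{equation}\label{eq-re}
\frac14\|\nabla(\psi u)\|^2+\int(\RE b_\theta-C)\psi^2|u|^2\le C\int\psi^2|fu|+C\|u\nabla\psi\|^2 .
\end{equation}
Since $|b_\theta|\le C\jx$, it follows that
\begin{equation}\label{eq-grad}
\|\psi\nabla u\|^2\le C\int\psi^2|fu|+C\int\bigl(\jx\psi^2+|\nabla\psi|^2\bigr)|u|^2 .
\end{equation}
The same inequalities hold for solutions of the Dirichlet problem on a ball.

Take a real $\chi\in C_c^\infty(X)$ equal to $1$ near $0$, and let $\chi_T=\chi(\cdot/T)$. Using \eqref{eq-grad} with $\psi=\chi_T\jx^{-1/2}$ and letting $T\to\infty$, we get \eqref{eq-H1}. Hence $P_{\ve,\theta}$ is closed. For $u$ in its domain, \eqref{eq-H1} gives $\|[P_{\ve,\theta},\chi_T]u\|=\mathcal O(T^{-1/2})$, so $\chi_Tu\to u$ in the graph norm. We apply \eqref{eq-im} with $\psi=1$ on this core and pass to the limit. For $\IM z>1$ this gives
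\begin{equation}\label{eq-diss}
(\IM z-1)\|u\|^2+\Lambda^{-1}\int|\ve W_\theta||u|^2\le\|(P_{\ve,\theta}-z)u\|\,\|u\| .
\end{equation}
In particular, $P_{\ve,\theta}-z$ is injective.

Let $f\in L^2$ and $\IM z>1$. The Dirichlet problem $(P_{\ve,\theta}-z)u_T=f$ on $\{|x|<T\}$ also satisfies \eqref{eq-diss}, so it is uniquely solvable by the Fredholm alternative. We extend $u_T$ by zero. Then $\|u_T\|\le\|f\|/(\IM z-1)$, and $u_T$ is bounded in $H^1_\loc$ by \eqref{eq-grad}. Every weak limit point as $T\to\infty$ lies in the domain and solves $(P_{\ve,\theta}-z)u=f$. So the resolvent exists with the stated bound, and $u_T$ converges weakly to $(P_{\ve,\theta}-z)^{-1}f$.

Each $u_T$ is holomorphic in $\theta$ and in $\ve$. By Vitali's theorem, so is the resolvent. If $\theta_k\to\theta$ in $\Theta$, the coefficients converge pointwise and locally boundedly. The same compactness and uniqueness argument then gives the weak continuity.

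The operator $P$ is closed and symmetric, it commutes with complex conjugation, and $P-2i$ is onto. Hence it is self-adjoint. For $\ve\ne0$, the resolvent of $P_\ve$ is compact by \eqref{eq-H1}, \eqref{eq-diss} and the fact that $W(x)\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem-vectors}}\label{pf-vectors}
We have $v(0)=0$, and $\theta v$ has Lipschitz constant at most $2h$. For small $h$, the vector $w=\Phi_\theta(y)-\Phi_\theta(x)$ therefore satisfies $\RE(w\cdot w)\ge|x-y|^2/2$. In particular, for $f\in\mathcal A$ the function $f_\theta\in L^2$ is holomorphic in $\theta$ near $\Theta$.

By Lemma~\ref{lem-domain}, the right side of \eqref{eq-matrix} is continuous on $\Theta$ and holomorphic inside. For real $\theta$ it equals the left side, by a change of variables. The reflection principle gives \eqref{eq-matrix} on all of $\Theta$.

The density is proved by Gaussian approximation, as in \cite{Hu}. With $w$ as above, set
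\[
I_kg(x)=(k/\pi)^{d/2}\int e^{-kw\cdot w}J_\theta(y)^{1/2}g(y)\,dy .
\]
The kernel is bounded by $Ck^{d/2}e^{-k|x-y|^2/2}$, so the $I_k$ are uniformly bounded on $L^2$. For continuous $g$ with compact support, substitute $y=x+k^{-1/2}t$. Since
\[
\pi^{-d/2}\int e^{-\Phi_\theta'(x)t\cdot\Phi_\theta'(x)t}\,dt=J_\theta(x)^{-1},
\]
dominated convergence gives $I_kg\to J_\theta^{-1/2}g$ in $L^2$ as $k\to\infty$. By the uniform bound, this holds for all $g\in L^2$. If $\int f_\theta g\,dx=0$ for every $f\in\mathcal A$, then $I_kg=0$ for all $k$, and hence $g=0$. \qed

\subsection{Proof of Lemma~\ref{lem-agmon}}\label{pf-agmon}
Let $0<\lambda<1$ be a small number, to be chosen. Let $\varphi$ be a bounded real Lipschitz function with $|\nabla\varphi|\le\lambda\jx^{\sigma-1/2}$. We first take $u\in D(H_\ve)$ with compact support and put
\[
f=(H_\ve-z)u,\qquad \mathcal N=\|\jx^\sigma e^\varphi u\|,\qquad \mathcal F=\|e^\varphi f\| .
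\]
Until $\lambda$ is fixed, the constants are independent of $\lambda$, of $\varphi$, and of the radius $T$ introduced below.

We apply \eqref{eq-grad} with $\psi=\jx^{\sigma-1/2}e^\varphi$. Since $\sigma\le1$, we have $\psi^2\le\jx^\sigma e^{2\varphi}$ and $|\nabla\psi|\le2\jx^{1/2}\psi$. Hence
\begin{equation}\label{eq-wgrad}
\|\jx^{\sigma-1/2}e^\varphi\nabla u\|\le C(\mathcal N+\mathcal F).
\end{equation}

Take $\chi_1,\chi_2\in C^\infty(X;[0,1])$ which vanish for $|x|\le1$. For $|x|\ge2$ we require them to be homogeneous of degree $0$ with $\chi_1^2+\chi_2^2\ge1$. We also require
\[
\operatorname{supp}\chi_1\subset\{\ell(x)\le2c_0|x|\},\qquad \operatorname{supp}\chi_2\subset\{\ell(x)\ge c_0|x|\}.
\]
Set $\chi_j^T=\chi_j(\cdot/T)$ with a large $T\ge\lambda^{-2}$. On the support of $\chi_j^T$ we have
\[
|\nabla\chi_j^T|+\jx^{-1}\le C\jx^{-1}\le C\lambda\jx^{\sigma-1/2}.
\]

In the first region we use \eqref{eq-im} with $\psi=\chi_1^T\jx^{\sigma/2}e^\varphi$. Here $|\psi\nabla\psi|\le C\lambda\jx^{2\sigma-1/2}e^{2\varphi}$. Lemma~\ref{lem-coef} and \eqref{eq-wgrad} give
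\[
\|\chi_1^T\jx^\sigma e^\varphi u\|^2\le C\mathcal F\mathcal N+C\lambda\mathcal N(\mathcal N+\mathcal F).
\]

In the second region we use \eqref{eq-re} with $\psi=\chi_2^T\jx^{\sigma-1/2}e^\varphi$. Here $|\nabla\psi|\le C\lambda\jx^{2\sigma-1}e^\varphi\le C\lambda\jx^\sigma e^\varphi$. For large $T$ we have $\RE b_{i\delta}-C\ge c\jx/2$ on the support of $\psi$. Thus
\[
\|\chi_2^T\jx^\sigma e^\varphi u\|^2\le C\mathcal F\mathcal N+C\lambda^2\mathcal N^2 .
\]

Adding the two bounds, we obtain
\[
\mathcal N^2\le C\mathcal F\mathcal N+C\lambda\mathcal N^2+\|\jx^\sigma e^\varphi u\|^2_{L^2(|x|<2T)} .
\]
We fix $\lambda$ with $C\lambda\le1/2$, then fix $T$, and set $R=2T$. This yields
\[
\|\jx^\sigma e^\varphi u\|\le C\|e^\varphi(H_\ve-z)u\|+C\|e^\varphi u\|_{L^2(|x|<R)},
\]
with $C$ independent of $\varphi$, $\ve$ and $z\in\Omega$. Since $\varphi$ is bounded, the core property and Fatou's lemma extend this to all $u\in D(H_\ve)$. Finally we take $\varphi=\min(t\jx^{\sigma+1/2},k)$ with $0\le t\le t_0=2\lambda/3$ and let $k\to\infty$. \qed

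\subsection{Proof of Lemma~\ref{lem-weber}}\label{pf-weber}
Fix $|\beta|<\pi/3$ and $0<\beta'<\pi/2-3|\beta|/2$. We first consider $\eta=0$ and the narrow sector $|\arg\eta+4\beta|\le\beta'$. For $w(y)=u(e^{i\beta}y)$, equation \eqref{eq-weber} becomes $T_\eta w=0$, where
\[
T_\eta=-e^{-3i\beta/2}\frac{d^2}{dy^2}+e^{3i\beta/2}y+e^{5i\beta/2}\eta y^2-e^{i\beta/2}z .
\]
The numbers $e^{\pm3i\beta/2}$ and $e^{5i\beta/2}\eta$ lie in a fixed sector $\Sigma_{\alpha'}$ with $\alpha'<\pi/2$. We work on $(Y,\infty)$ with $Y$ large and impose the Dirichlet condition at $Y$. The real part of the form of $T_\eta$ is then at least
\[
c\bigl(\|w'\|^2+\|y^{1/2}w\|^2+|\eta|\|yw\|^2\bigr),
\]
uniformly for $z\in B'$. By the Lax--Milgram theorem, $T_\eta^{-1}$ exists and is uniformly bounded on $L^2(Y,\infty)$. It is holomorphic in $z$ and in $\eta\ne0$.

We test $T_0w=f$ with $\psi^2\bar w$, where $\psi=\min(y^{1/2}e^{ty^{3/2}},k)$. We have $|\psi'|\le(Y^{-3/2}+2t)y^{1/2}\psi$. For large $Y$ and small $t\ge0$, the terms containing $\psi'$ can be absorbed, and we get $\|y^{1/2}\psi w\|\le C\|y^{-1/2}\psi f\|$. Letting $k\to\infty$ gives
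\[
\|ye^{ty^{3/2}}T_0^{-1}f\|\le C\|e^{ty^{3/2}}f\| .
\]
This is the estimate used in the proof of Proposition~\ref{prop-main}, with $\sigma=1$ and $p=2$. The iteration there shows that $T_\eta^{-1}f$ is of class $\mathcal G^{2/3}$ in $L^2$ for compactly supported $f\in L^2$, uniformly in $z$.

Take $\chi\in C_c^\infty(\RR)$ with $\chi(Y)=1$. Set $w_\eta=\chi-T_\eta^{-1}(T_\eta\chi)$, where $T_\eta\chi$ denotes the differential expression applied to $\chi$. Then $w_\eta$ is a square integrable solution with $w_\eta(Y)=1$. Hence it corresponds to the recessive solution for $\eta\ne0$, and to a nonzero multiple of $\Ai(x-z)$ for $\eta=0$.

The function $w_\eta$ is of class $\mathcal G^{2/3}$ in $L^2$. By the equation, the same holds in $H^2(Y,Y+1)$, and hence for the Cauchy data at $Y$. The Cauchy data at any other point of $\CC$ are obtained by a matrix which is entire in $(z,\eta)$. The value at $x_0$ is nonzero for $\eta=0$, so by (G1) we may divide by it.

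This proves the lemma on a sector around each direction $\arg\eta=-4\beta\in(-4\pi/3,4\pi/3)$. Finitely many such open sectors cover $\{|\arg\eta|\le\varphi_0\}$. The normalized solutions agree on the overlaps, and therefore so do their series. \qed

\appendix
\section{Cutoff resolvent}
We compare our multiplicities with those defined by the cutoff resolvent. We use Calder\'on's uniqueness theorem in the following form (see \cite[Section~28.1]{Ho}). Consider a second order elliptic operator on a connected open set, with smooth principal symbol $a(x,\xi)$ and locally bounded lower order coefficients. Suppose that $t\mapsto a(x,\xi+t\xi')$ has simple roots for all linearly independent real $\xi,\xi'$. Then an $H^2_\loc$ solution which vanishes on a nonempty open subset vanishes identically.

The root condition holds for $a=A_{i\delta}\xi\cdot\xi$. Indeed, deform $A_{i\delta}$ linearly to the identity. The real part stays positive definite, so no root becomes real. The two roots therefore lie in opposite half planes.

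\begin{proof}[Proof of Theorem~\ref{thm-res}.(2)]
Take $L$ so large that $v=0$ near $\operatorname{supp}\chi$. For real $\theta$ and $f\in L^2$ we have $(\chi f)_\theta=\chi f$. The proof of \eqref{eq-matrix} then gives $\chi R_+(z)\chi=-\chi R_0(z)\chi$ for $\IM z>1$. This provides the continuation. Its residue at $z$ is $\chi\Pi\chi$, where $\Pi$ is the Riesz projection of $H_0$ at $z$.

We have $\int wH_0u\,dx=\int uH_0w\,dx$ for compactly supported $u,w\in D(H_0)$, and hence on all of $D(H_0)$. So $\Pi$ is symmetric for the bilinear pairing. Its kernel is therefore $\sum_{a,b}c_{ab}u_a(x)u_b(y)$, where $u_1,\dots,u_{m_z}$ is a basis of $\Ran\Pi$ and $(c_{ab})$ is invertible. It remains to show that the functions $\chi u_a$ are linearly independent.

Let $O$ be an open ball on which $\chi=1$. If $N=1$, we take $O\supset\operatorname{supp}V_\sing$. The elements of $\Ran\Pi$ which vanish on $O$ form an $H_0$-invariant subspace. If this subspace is nonzero, it contains an eigenfunction $u$. If $N=1$, then $V_\sing u=0$, and the uniqueness theorem on $X$ gives $u=0$. Under the other hypothesis, we apply the theorem on the complement of the closed null set and again get $u=0$. Hence the subspace is zero, and $\operatorname{rank}\chi\Pi\chi=m_z$.
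\end{proof}

\end{document}
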